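\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\Th}{Th}
\newcommand{\hc}{\mathcal H}
\newcommand{\mc}{\mathcal M}
\newcommand{\vc}{\mathcal V}
\newcommand{\tc}{\mathcal T}
\newcommand{\kc}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bl}{\mathbf l}
\newcommand{\one}{\mathbf 1}

\title{Weil algebras, higher traces and the Hopf-cyclic pairing over an arbitrary ring}
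\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nikonov and Sharygin, following Quillen and Crainic, compute the Hopf-cyclic cohomology of a coalgebra from a truncated noncommutative Weil algebra, represent that of an algebra by higher traces, and pair the two by a Chern--Weil homomorphism. Their theory requires characteristic zero. We carry out all three steps over an arbitrary commutative ring. The idea is to write the curvature as a sum of $n$ terms of square zero, instead of asking that its $(n+1)$-st power vanish. In particular we obtain an inverse limit formula of Quillen's type for $HC_{2n}$ over every ring. The classical construction of order $n$ differs from the new one by the factor $n!$, and we prove that this factor is optimal.
\end{abstract}

\tableofcontents

\section{Definitions and notation}

We work over an arbitrary commutative ring $\Bbbk$. Let $\hc$ be a Hopf algebra over $\Bbbk$ and let $\mc$ be a stable anti-Yetter--Drinfeld module, with right action and left coaction $m\mapsto m^{(-1)}\otimes m^{(0)}$, see \cite{HKRS}. Algebras have units and coalgebras have counits, except for Weil algebras and bar constructions. Graded objects obey the Koszul sign rule, and categories are small with respect to some universe.

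Let $X$ be a cocyclic module, or a non-negatively graded cochain complex of cocyclic modules. We write $CC(X)$ for the total complex of its cyclic bicomplex, whose columns have differentials $b,b'$ and whose rows have differentials $1-t,N$. The cohomology of $CC(X)$ is $HC^*(X)$. It is also the cohomology of the cyclic category with coefficients in $X$, see \cite{Connes} and \cite[Ch.~6]{Loday}. We need three standard consequences.
\begin{itemize}
\item There is a natural, associative, graded commutative product
\[
\cup:HC^p(X)\otimes HC^q(Y)\to HC^{p+q}(X\otimes Y),
\]
where $(X\otimes Y)^m=X^m\otimes Y^m$. The periodicity operator $S$ is the product with the generator of $HC^*(\Z)=\Z[S]$.
\item A morphism which is bijective on Hochschild cohomology is bijective on cyclic cohomology.
\item Suppose that $X$ is coinduced from a cosimplicial module $Q$. This means that there is a cosimplicial map $X\to Q$ whose composites with the powers of $t$ identify $X^q$ with $(Q^q)^{q+1}$. Then $HC^*(X)=H^*(Q)$ by Shapiro's lemma.
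\end{itemize}

Our main proof is an induction which changes the ambient category, so we describe the coefficients in the language of \cite{Kaledin,HKS}.

\begin{df}\rm
Let $\vc$ be a $\Bbbk$-linear additive monoidal category in which idempotents split. A \emph{trace functor} on $\vc$ is a $\Bbbk$-linear contravariant functor $T$ to $\Bbbk$-modules, with natural isomorphisms $\sigma_{U,V}:T(U\otimes V)\to T(V\otimes U)$ such that $\sigma_{U\otimes V,V'}=\sigma_{V,V'\otimes U}\,\sigma_{U,V\otimes V'}$ and $\sigma_{U,1}=\mathrm{id}$.
\end{df}

An algebra $A$ in $\vc$ has a cocyclic module $C_T^q(A)=T(A^{\otimes q+1})$, with cyclic cohomology $HC_T^*(A)$. The same applies to non-negatively graded chain algebras. We write morphisms of $\vc$ by formulas with elements, which never permute factors from $\vc$.

There are two examples to keep in mind. Both use the isomorphism
\[
\mc\otimes_\hc(U\otimes V)\to\mc\otimes_\hc(V\otimes U),\qquad
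m\otimes u\otimes v\mapsto m^{(0)}\otimes v\otimes m^{(-1)}u .
\]
If $\vc$ is the category of left $\hc$-modules and $T=\Hom_\Bbbk(\mc\otimes_\hc-,\Bbbk)$, we get the Hopf-cyclic cohomology $HC^*_\hc(A,\mc)$ of a module algebra $A$. If $\vc$ is the opposite category and $T=\mc\otimes_\hc-$, we get the Hopf-cyclic cohomology $HC^*_\hc(C,\mc)$ of a module coalgebra $C$.

An action of $C$ on $A$ is a multiplicative linear map $\act$ from $A$ to the convolution algebra $\Hom_\hc(C,A)$. The formula
\[
\ev\bigl((m\otimes c_0\otimes\dots\otimes c_q)\otimes\varphi\bigr)(f_0,\dots,f_q)
=\varphi\bigl(m\otimes f_0(c_0)\otimes\dots\otimes f_q(c_q)\bigr)
\]
defines a cocyclic map from $C^\bullet_\hc(C,\mc)\otimes C^\bullet_\hc(A,\mc)$ to the ordinary cochains of the convolution algebra \cite{Kay1,Rang}. It gives the cup product
\begin{equation}\label{cup}
HC^p_\hc(C,\mc)\otimes HC^q_\hc(A,\mc)\to HC^{p+q}(A),\qquad
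x\,\sharp\,y=\act^*\ev(x\cup y).
\end{equation}

Pairings of this kind extend the characteristic map of Connes and Moscovici \cite{CM}. One with general coefficients was constructed by Khalkhali and Rangipour \cite{KR}. Nikonov and Sharygin \cite{NS}, extending work of Quillen \cite{Q1,Q2} and Crainic \cite{Crainic}, obtained one from Chern--Weil theory. Over a field of characteristic zero they show the following.
\begin{itemize}
\item The Weil algebra of $C$, truncated by the $(n+1)$-st power of its curvature ideal, computes $HC_\hc^{*-2n-1}(C,\mc)$, and lowering $n$ induces $S$ \cite[Theorem~5]{NS}.
\item The classes of $HC^*_\hc(A,\mc)$ correspond to higher traces on extensions of $A$ \cite[\S3.2]{NS}.
\item Evaluating higher traces on Weil cocycles gives a pairing compatible with $S$ in both arguments \cite[Theorem~14]{NS}.
\end{itemize}
Later Kaygun \cite{Kay1} constructed the product \eqref{cup} over any field by homological algebra, and compared the known products in characteristic zero \cite{Kay2}. To our knowledge the descriptions by Weil algebras and by higher traces have remained confined to characteristic zero, even for $\hc=\Bbbk$. This includes Quillen's formula $HC_{2n}(A)=\varprojlim R/(I^{n+1}+[R,R])$, where $R/I=A$. Ivanov and Mikhailov \cite{IM} proved a Hochschild analogue of it over any field, but their cyclic results again assume characteristic zero.

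Here we remove the restriction from all three statements. We call an extension \emph{polarized of order $n$} when its kernel is given as a sum of $n$ ideals of square zero, subject to a splitting condition. The Weil algebra is modified in the same way. This is a substitute for divided powers: if $x_1,\dots,x_n$ commute and $x_i^2=0$, then $(x_1+\dots+x_n)^m$ is canonically divisible by $m!$. Families of ideals play a related role in the higher Hopf formulas of \cite{BE}.

Over every ring, the polarized Weil complex computes $HC_\hc^{*-2n-1}(C,\mc)$, and lowering $n$ induces $S$ (Theorem~\ref{weil}). Equivalence classes of traces on polarized extensions form $HC_\hc^{2n}(A,\mc)$, and those of cyclic $1$-cocycles form $HC_\hc^{2n+1}(A,\mc)$ (Theorem~\ref{traces}). The Chern--Weil homomorphism pairs the two, and the result is exactly \eqref{cup} (Theorem~\ref{main}).

Section~\ref{classical} shows that the classical definitions had to be changed. Classical even higher traces of order $n$ describe cyclic cohomology compatibly with $S$ if and only if $n!$ is invertible, and over $\Z$ no smaller denominator will do. In the last section we express the even pairing as the value of a trace on a cotrace.

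\section{Weil algebras with several curvatures and their cohomology}

A \emph{type} is a tuple $\bn=(n_1,\dots,n_r)$ of non-negative integers. Put $|\bn|=\sum n_j$ and $\bn!=\prod n_j!$. Tuples are ordered componentwise, $\be_j$ are the basis vectors, and $\be_J=\sum_{j\in J}\be_j$. The \emph{classical} type of order $n$ is $(n)$. The \emph{polarized} type of order $n$ is $\one^n=(1,\dots,1)$.

Let $\Lambda_r$ be the exterior algebra over $\Z$ on $\epsilon_1,\dots,\epsilon_r$, of homological degree $1$, with $d\epsilon_j=1$. Its basis consists of the monomials $\epsilon_J$, $J\subseteq\{1,\dots,r\}$, and we give $\epsilon_J$ the weight $\be_J$.

\begin{df}\rm
The \emph{Weil algebra of $C$ with $r$ curvatures} is the free algebra $W$ on symbols $\theta_J(c)$, linear in $c\in C$, of cohomological degree $|J|+1$ and weight $\be_J$. Its differential $\partial$ is determined by the equation
\begin{equation}\label{mc}
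(d+\partial)\theta+\theta^2=0,\qquad
\theta=\sum_J\epsilon_J\otimes\theta_J\in\Lambda_r\otimes\Hom(C,W).
\end{equation}
In other words, $W$ is the cobar construction of $C\otimes\Lambda_r^*$.
\end{df}

Put $i=\theta_\emptyset$ and $w_j=-\theta_{\{j\}}$. Then $\partial i+i^2=w_1+\dots+w_r$. For $r=1$ the only other equation is $\partial w=wi-iw$, so we have the Weil algebra of \cite{Crainic,NS}.

The differential does not lower weights. Let $W_\bn$ be the quotient of $\mc\otimes_\hc W$ by the words whose weight is not $\le\bn$. Let $Z_{\bn,q}\subseteq\Lambda_r^{\otimes q+1}$ be the span of the monomials of weight $\le\bn$. These groups form a bounded chain complex $Z_\bn$ of cyclic abelian groups, free of finite rank in each degree. Clearly
\[
Z_{\mathbf 0}=\Z,\qquad Z_\bn=Z_{(n_1)}\otimes\dots\otimes Z_{(n_r)}.
\]
Write $X=C^\bullet_\hc(C,\mc)$. The words of length $q+1$ in $W_\bn$ form the module $X^q\otimes Z_{\bn,q}^*$. As for any cobar construction, $W_\bn$ is the $b'$-column of $X\otimes Z_\bn^*$ shifted by one, and $t$ is the twisted graded rotation of words.

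We define the \emph{Weil complex} and the commutator quotient by
\[
\W_\bn(C,\mc)=CC(X\otimes Z_\bn^*)[-1],\qquad W_{\bn,\natural}=W_\bn/(1-t)W_\bn .
\]
The norm gives a chain map $N:W_{\bn,\natural}\to\W_\bn(C,\mc)$ into the first column. For $r=1$ the Weil complex is the cyclic bicomplex by which the commutator quotient is resolved in \cite[\S6]{Crainic} and \cite[Proposition~7]{NS}.

\subsection{Cohomology of the Weil complex and $S$-operations}

\begin{lemma}\label{thomclass}
The Hochschild cohomology of $Z_{(n)}^*$ is a single copy of $\Z$, in degree $2n$. There is a class $U_{(n)}\in HC^{2n}(Z_{(n)}^*)$ which maps to a generator of it and restricts to $n!\,S^n$ on $Z_{\mathbf 0}$.
\end{lemma}

\begin{proof}
The normalized mixed complex of $Z_{(n)}$ has the basis
\[
u_j=1\otimes\epsilon^{\otimes j}\quad(0\le j\le n),\qquad v_j=\epsilon^{\otimes j}\quad(1\le j\le n),
\]
in total degrees $2j$ and $2j-1$. We have $b=0$, since $\epsilon^2=0$ and the two outer terms of $bu_j$ cancel. The signed rotation fixes $v_j$. So, after adjusting the signs of the basis elements,
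\[
dv_j=u_{j-1},\qquad Bv_j=ju_j,\qquad du_j=Bu_j=0 .
\]
Hence $u_n^*$ generates the Hochschild cohomology. The cochain
\[
U_{(n)}=\sum_{j=0}^n(-1)^j\,\frac{n!}{j!}\,S^{n-j}u_j^*
\]
is a cocycle of the $(b,B)$-complex with the required properties.
\end{proof}

Put $U_\bn=U_{(n_1)}\cup\dots\cup U_{(n_r)}$. Its restriction to $Z_{\mathbf 0}$ is $\bn!\,S^{|\bn|}$.

\begin{theorem}\label{weil}
For every non-negatively graded complex $X$ of cocyclic modules, the map
\[
\Th_\bn:HC^p(X)\to HC^{p+2|\bn|}(X\otimes Z_\bn^*),\qquad x\mapsto x\cup U_\bn,
\]
is an isomorphism commuting with $S$. In particular, over any ring,
\[
\Th_\bn:HC^p_\hc(C,\mc)\xrightarrow{\ \cong\ }H^{p+2|\bn|+1}\bigl(\W_\bn(C,\mc)\bigr).
\]
For $n_j\ge1$ the projection $\pi_j:\W_\bn\to\W_{\bn-\be_j}$ satisfies
\[
\pi_j\circ\Th_\bn=n_j\,\Th_{\bn-\be_j}\circ\,S .
\]
Thus lowering the order from $n$ to $n-1$ induces $S$ in the polarized case and $nS$ in the classical case.
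\end{theorem}

\begin{proof}
By the tensor decomposition of $Z_\bn$, it suffices to prove bijectivity for $\bn=(n)$. The class $U_{(n)}$ is represented by a diagram $\Z\leftarrow P\to Z_{(n)}^*[2n]$, where $P$ is a resolution of the constant cocyclic group. Truncating a projective resolution far enough, we may take $P$ bounded and made of free abelian groups. The product with $U_{(n)}$ is induced by
\[
X\longleftarrow X\otimes P\longrightarrow X\otimes Z_{(n)}^*[2n].
\]
By Lemma~\ref{thomclass}, both arrows of the first diagram induce quasi-isomorphisms of Hochschild complexes. These are complexes of free abelian groups, so the maps are homotopy equivalences. By the Eilenberg--Zilber theorem, both arrows of the second diagram are then bijective on Hochschild cohomology, and hence on cyclic cohomology. Associativity of $\cup$ gives compatibility with $S$.

Taking $X=\Z$, we find that
\begin{equation}\label{rigid}
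\text{the restriction }\ HC^*(Z_\bn^*)=\Z[S]\,U_\bn\longrightarrow HC^*(Z^*_{\mathbf 0})=\Z[S]\ \text{ is injective.}
\end{equation}
Therefore $U_\bn$ restricts to $n_jSU_{\bn-\be_j}$ on $Z_{\bn-\be_j}$, which is the formula for $\pi_j$.
\end{proof}

\subsection{The commutator quotient}

\begin{prop}\label{strict}
{\rm(i)} If $(m+1)!$ is invertible in $\Bbbk$, then $N:H^m(W_{\bn,\natural})\to H^m(\W_\bn)$ is bijective.

{\rm(ii)} Let $\mathcal J_n\subset W_{\one^n,\natural}$ be spanned by the words of non-zero weight. Over any ring, $H^{p+2}(\mathcal J_n)\cong HC^p_\hc(C,\mc)$ for $p\le2n-2$.
\end{prop}

\begin{proof}
Adjoin $W_{\bn,\natural}$ to the bicomplex as the column with number $-1$. The augmented rows are exact on words whose length is invertible in $\Bbbk$. The length of a word does not exceed its degree, so under the hypothesis of (i) the rows of degree $\le m+1$ are exact. This proves (i).

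A monomial of non-zero weight in $Z_{\one^n}$ contains some $\epsilon_j$ exactly once. Rotations therefore permute these monomials freely, up to sign, and the augmented rows are exact in non-zero weight. So $\mathcal J_n$ is quasi-isomorphic to the kernel of $\W_{\one^n}\to\W_{\mathbf 0}$. By Theorem~\ref{weil} we obtain the exact sequence
\[
HC_\hc^{p-2n}(C,\mc)\xrightarrow{S^n}HC_\hc^{p}(C,\mc)\to H^{p+2}(\mathcal J_n)\to HC_\hc^{p+1-2n}(C,\mc),
\]
and (ii) follows.
\end{proof}

When $\Q\subseteq\Bbbk$, part (i) and the isomorphisms $\Th_{(n)}/n!$ give back \cite[Theorem~5]{NS}.

\section{Pairings}

\subsection{Extensions and their Chern--Simons classes}

Fix $(\vc,T)$ and a type $\bn$. Let $\vc_\bn$ be the following category. Its objects are the families $V=(V_\bm)_{\mathbf 0\le\bm\le\bn}$ of objects of $\vc$. Its morphisms are the triangular matrices $(f_{\bb\ba}:V_\ba\to V'_\bb)_{\ba\le\bb}$. Put
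\[
(V\otimes V')_\bm=\bigoplus_{\ba+\bb=\bm}V_\ba\otimes V'_\bb,\qquad
|V|=\bigoplus_\bm V_\bm,\qquad F^\bm V=\bigoplus_{\ba\ge\bm}V_\ba .
\]
Thus $|V\otimes V'|$ is the quotient of $|V|\otimes|V'|$ by the terms whose weight is not $\le\bn$.

An idempotent $u$ of $\vc_\bn$ is conjugate to its diagonal part $u_0$ by the unipotent matrix $u_0u+(1-u_0)(1-u)$, so it splits. The functor $V\mapsto T(|V|)$ is a trace functor on $\vc_\bn$, again denoted by $T$. We have $\vc_{(\bn,n')}=(\vc_\bn)_{(n')}$.

\begin{df}\rm
An \emph{extension of type $\bn$} of an algebra $A$ in $\vc$ is an algebra $R$ in $\vc_\bn$ with $R_{\mathbf 0}=A$. Morphisms of extensions are the algebra morphisms in $\vc_\bn$ which induce the identity of $A$. For $e\ge0$ put
\[
\tc^e_\bn(A)=\varinjlim_R HC^e_T(R),
\]
the colimit over all extensions of type $\bn$. Two cocycles are \emph{equivalent} if they have the same image in this colimit.
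\end{df}

For module algebras, a polarized extension of order $n$ is a module algebra $R$ with $\hc$-stable ideals $I_1,\dots,I_n$ such that
\[
I_1^2=\dots=I_n^2=0,\qquad R/(I_1+\dots+I_n)=A .
\]
It is required to split as a module, in the sense that $R=\bigoplus_JR_J$ and $I_j=\bigoplus_{J\ni j}R_J$. Morphisms have to respect the ideals, but not the splitting. The elements of $HC^0_T(R)$ are all the $\mc$-twisted traces on $R$. The elements of $HC^1_T(R)$ are represented by the twisted cyclic $1$-cocycles which vanish on each $I_j\otimes I_j$.

The extension $RA/IA^{n+1}=\bigoplus_{m\le n}\Omega^{2m}A$ used in \cite{CQ,NS} has type $(n)$, and $\tc^0_{(n)}(A)$ is the group of classical even higher traces. Note that the colimit identifies homotopic traces, since they are pullbacks of one trace along two morphisms.

To an extension $R$ of type $\bn$ we attach the chain algebra in $\vc$
\[
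K(R)=\bigoplus_J\epsilon_J\otimes F^{\be_J}R\ \subseteq\ \Lambda_r\otimes|R| .
\]
For $r=1$ this is the familiar two-term algebra $I\to R$, compare \cite{Q2}. As a complex, $K(R)$ is the sum over $\bm$ of the complexes $\Lambda(\epsilon_j:m_j>0)\otimes R_\bm$, which are contractible for $\bm\ne\mathbf 0$. So the algebra map $\varpi:K(R)\to A$ is a homotopy equivalence in $\vc$. The same holds for its tensor powers, and hence $\varpi^*$ is bijective on $HC^*_T$.

Collect the factors $\Lambda_r$ in $K(R)^{\otimes q+1}$ and project $|R|^{\otimes q+1}$ onto $|R^{\otimes q+1}|$. A monomial of weight $\bl$ in the $\epsilon_j$ is accompanied by a tensor of weight $\ge\bl$. We therefore get maps
\[
\gamma:K(R)^{\otimes q+1}\to Z_{\bn,q}\otimes|R^{\otimes q+1}| .
\]
They induce a morphism of cocyclic complexes $\gamma^*:Z_\bn^*\otimes C_T(R)\to C_T(K(R))$. Define the \emph{Chern--Simons class} of $\tau\in HC_T^e(R)$ by
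\begin{equation}\label{cs}
\cs_\bn(\tau)\in HC_T^{e+2|\bn|}(A),\qquad \varpi^*\cs_\bn(\tau)=\gamma^*(U_\bn\cup\tau).
\end{equation}
This construction commutes with $S$. It is natural for all morphisms of algebras in $\vc_\bn$, so it passes to $\tc^e_\bn(A)$. The map $\cs_{\mathbf 0}$ is the identity, and appending a zero to $\bn$ changes nothing.

\begin{lemma}\label{formal}
{\rm(i)} If an extension of type $\bn$ is regarded as one of type $\bn+\be_j$, then $\cs_{\bn+\be_j}(\tau)=(n_j+1)\,S\cs_\bn(\tau)$. In particular $\cs_\bn(\tau)=\bn!\,S^{|\bn|}\tau$ for $\tau\in HC_T^e(A)$.

{\rm(ii)} Let $R$ have type $(\bn,n')$. Regard it as an extension of type $(n')$ in $\vc_\bn$ of its quotient $R'$ of type $\bn$. Then $\cs_{(\bn,n')}=\cs_\bn\circ\cs_{(n')}$.
\end{lemma}

\begin{proof}
In (i) the algebra $K(R)$ does not change, and $U_{\bn+\be_j}$ restricts to $(n_j+1)SU_\bn$.

For (ii), let $K'$ be the chain algebra in $\vc_\bn$ attached to the extension $R$ of $R'$, with its maps $\varpi'$ and $\gamma'$. The constructions $K$ and $\gamma$ of type $\bn$ apply to chain algebras as well. We have $K(R)=K(K')$, and the map $\gamma$ of $R$ is $(1\otimes\gamma')\circ\gamma_{K'}$. Therefore
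\begin{align*}
\gamma^*(U_\bn\cup U_{(n')}\cup\tau)
&=\gamma_{K'}^*\bigl(U_\bn\cup\varpi'^*\cs_{(n')}\tau\bigr)\\
&=K(\varpi')^*\gamma_{R'}^*\bigl(U_\bn\cup\cs_{(n')}\tau\bigr)
=\varpi^*\cs_\bn\cs_{(n')}\tau .\qedhere
\end{align*}
\end{proof}

\subsection{Hopf-cyclic cohomology and polarized higher traces}

We begin with a square-zero extension $R=A\oplus I$, that is, one of type $(1)$. Regard $A$ as an $R$-bimodule of weight zero. Let $Q(R)$ be the Hochschild complex $Q^q(R)=T(A\otimes R^{\otimes q})$, with tensor products taken in $\vc_{(1)}$. The next lemma is a version, valid in every degree, of the first of Quillen's four-term sequences \cite{Q2}.

\begin{lemma}\label{sequence}
For $e\ge0$ there is an exact sequence, natural in $R$,
\[
H^{e+1}Q(R)\xrightarrow{\ \beta\ }HC_T^e(R)\xrightarrow{\ \cs_{(1)}\ }HC_T^{e+2}(A)\longrightarrow H^{e+2}Q(R).
\]
\end{lemma}

\begin{proof}
Give $\epsilon I$ the weight $1$. Then $K(R)=R\oplus\epsilon I$ is a chain algebra in $\vc_{(1)}$. Let $C'\subseteq C_T(K(R))$ be its cocyclic complex in that category. The weight one part of $K(R)^{\otimes q+1}$ is contractible, so $HC^*(C')=HC^*_T(A)$. The image of $\gamma^*$ lies in $C'$.

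The complex $Z_{(1),q}$ has one generator in degree $0$. In degree $1$ it has generators $y_0,\dots,y_q$, where $y_i$ has $\epsilon$ in the $i$-th place. On the truncated tensor power of $K(R)$, the map $\gamma$ is an isomorphism in degree $0$. In degree $1$ it is the sum over $i$ of the split inclusions
\[
A^{\otimes i}\otimes I\otimes A^{\otimes q-i}\longrightarrow y_i\otimes|R^{\otimes q+1}| .
\]
So $\gamma^*:Z_{(1)}^*\otimes C_T(R)\to C'$ is surjective, and its kernel is
\[
\bigoplus_{i=0}^qT(R^{\otimes i}\otimes A\otimes R^{\otimes q-i}),
\]
placed in degree $1$. The cyclic operator permutes these summands, and the projection onto the summand $i=0$ is cosimplicial. Thus the kernel is coinduced from $Q(R)$, and its $m$-th cyclic cohomology is $H^{m-1}Q(R)$. Now take the long exact sequence and apply Theorem~\ref{weil} to $C_T(R)$.
\end{proof}

The extension in the following lemma is the universal square-zero extension, compare \cite{CQ}. Property (iii) plays the part of the vanishing arguments for limits in \cite{Q2,IM}.

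\begin{lemma}\label{universal}
There is an extension $E=EA$ of type $(1)$ such that:
\begin{enumerate}
\item[\rm(i)] $E$ admits a morphism to every extension of $A$ of type $(1)$;
\item[\rm(ii)] $H^mQ(E)=0$ for $m\ge2$;
\item[\rm(iii)] there are morphisms of extensions $f_0,f_1:E\to R'$ for which every element of $H^1Q(E)$ has the form $f_1^*\psi$ with $f_0^*\psi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The augmented bar resolution $\dots\to A^{\otimes3}\to A^{\otimes2}\to A$ is contractible in $\vc$. Since idempotents split, the bimodule
\[
\Omega=\ker(b':A^{\otimes3}\to A^{\otimes2})=\operatorname{coker}(b':A^{\otimes5}\to A^{\otimes4})
\]
exists and is a summand of $P=A^{\otimes3}$ in $\vc$. Let $E=A\oplus\Omega$ be the extension defined by the Hochschild cocycle $c_E(a,a')=b'(1\otimes a\otimes a'\otimes1)$.

Any extension $A\oplus I$ is given by a bimodule $I$ and a cocycle $c:A\otimes A\to I$, and its unit is $(1,-c(1,1))$. The bimodule map $A^{\otimes4}\to I$ extending $c$ vanishes on $b'A^{\otimes5}$. It induces a bimodule map $\Omega\to I$ taking $c_E$ to $c$, which proves (i).

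For an $A$-bimodule $Y$ in $\vc$, let $\Theta(Y)$ be the module of traces on $Y$. This is the equalizer of the two maps $T(Y)\to T(A\otimes Y)$ given by the left action and, through $\sigma$, by the right action. The functor $\Theta$ is additive, and $\Theta(A\otimes V\otimes A)=T(A\otimes V)$. Hence $Q(R)=\Theta(L(R))$, where
\[
L_q(R)=A\otimes|R^{\otimes q}|\otimes A
\]
is the truncated two-sided bar complex. It is a complex of free $A$-bimodules in $\vc$.

The map $\xi:E\to P$, $\xi(a,w)=1\otimes a\otimes1+w$, is a derivation by the choice of $c_E$. It satisfies $b'\xi(a,w)=a\otimes1-1\otimes a$. So there is a chain map of bimodules
\[
g:L(E)\longrightarrow\bigl(P\xrightarrow{b'}A^{\otimes2}\bigr),\qquad
g_0=\mathrm{id},\quad g_1(a\otimes u\otimes a')=a\,\xi(u)\,a' .
\]
We claim that $g$ is a homotopy equivalence.

The weight one subcomplex of $L(E)$ has the terms
\[
A\otimes A^{\otimes i}\otimes\Omega\otimes A^{\otimes j}\otimes A\qquad\text{in degree }i+j+1 .
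\]
It is the two-sided bar resolution of the bimodule $\Omega$, shifted by one, and $g$ restricts to its augmentation onto $\Omega\subseteq P$. This is a homotopy equivalence in $\vc$. On the quotients, $g$ maps the bar resolution of $A$ to its truncation $P/\Omega\to A^{\otimes2}$, which is also a homotopy equivalence in $\vc$. Both short exact sequences split in each degree, so the cone of $g$ is contractible in $\vc$. This cone is a bounded below complex of free bimodules, and so it is contractible as a complex of bimodules. This proves the claim.

Applying $\Theta$ gives (ii). It also shows that every class in $H^1Q(E)$ is represented by $g_1^*\varphi$ for some $\varphi\in\Theta(P)$.

Let $R'=A\ltimes P$ be the trivial extension. Put $f_0(a,w)=(a,0)$ and $f_1(a,w)=(a,\xi(a,w))$. The projection $R'\to P$ is a derivation, so it defines a bimodule map $L_1(R')\to P$ vanishing on boundaries. Let $\psi$ be the pullback of $\varphi$ along this map. Then $\psi$ is a cocycle, $f_0^*\psi=0$ and $f_1^*\psi=g_1^*\varphi$.
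\end{proof}

\begin{theorem}\label{traces}
For every ring $\Bbbk$, every trace functor $T$ and all $n,e\ge0$, the map
\[
\cs_{\one^n}:\tc^e_{\one^n}(A)\longrightarrow HC_T^{2n+e}(A)
\]
is an isomorphism. Regarding a polarized extension of order $n$ as one of order $n+1$ corresponds to $S$. There is a polarized extension $E^nA$ of order $n$ which maps to all others, so that every class is represented on it.
\end{theorem}

\begin{proof}
The case $n=0$ is trivial. Let $n=1$. By Lemmas~\ref{sequence} and \ref{universal}(ii), the map $HC^e_T(E)\to HC^{e+2}_T(A)$ is surjective, and it is bijective for $e\ge1$. By Lemma~\ref{universal}(i), every element of $\tc^e_{(1)}(A)$ comes from $E$. It remains to consider a trace $\tau$ on $E$ with $\cs_{(1)}\tau=0$. It lies in the image of $\beta$, so by Lemma~\ref{universal}(iii) we have $\tau=f_1^*\beta\psi$ with $f_0^*\beta\psi=0$. Thus $\tau$ is equivalent to zero.

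Now let $\bn=\one^n$, and apply the case just proved in the category $\vc_\bn$. By naturality, the maps $\cs_{(1)}$ of that category define a map
\begin{equation}\label{step}
\tc^e_{(\bn,1)}(A)\longrightarrow\tc^{e+2}_\bn(A).
\end{equation}
We construct its inverse. If $R'$ is an extension of $A$ of type $\bn$, then a square-zero extension of $R'$ in $\vc_\bn$ is an extension of $A$ of type $(\bn,1)$. This gives maps
\[
HC_T^{e+2}(R')\cong\tc^e_{(1)}(R')\longrightarrow\tc^e_{(\bn,1)}(A).
\]
They are compatible with any morphism $f:R''\to R'$. Indeed, a square-zero extension $R'\oplus I$ pulls back along $f$ to an extension $R''\oplus I$ which maps to it, and $\cs_{(1)}$ is natural for this map. So they define a map on $\tc^{e+2}_\bn(A)$, which is inverse to \eqref{step} by construction. Lemma~\ref{formal}(ii) and induction on $n$, for all $e$ at once, prove the first assertion.

The second assertion is Lemma~\ref{formal}(i). Finally, define $E^{n+1}A=E(E^nA)$, with $E$ formed in $\vc_{\one^n}$. Given $R$ of type $(\one^n,1)$, map $E^nA$ to its quotient $R'$, pull $R$ back, and apply Lemma~\ref{universal}(i).
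\end{proof}

\begin{cor}\label{limit}
For an algebra $A$ over any commutative ring,
\[
HC_{2n}(A)\cong\varprojlim_R\,R/[R,R],
\]
where $R$ runs through the polarized extensions of order $n$. More generally, for a module algebra, $HC^\hc_{2n}(A,\mc)\cong\varprojlim HC^\hc_0(R,\mc)$.
\end{cor}

\begin{proof}
The map $\gamma$ and the cap product with $U_{\one^n}$ give compatible maps $g_R:HC^\hc_{2n}(A,\mc)\to HC^\hc_0(R,\mc)$. Their transposes are the maps $\cs_{\one^n}$ for $T=\Hom_\Z(\mc\otimes_\hc-,\Q/\Z)$. Put $E=E^nA$. The transpose of $g_E$ is surjective, so $g_E$ is injective.

Let $(z_R)$ be a compatible family. A character $\tau$ vanishing on the image of $g_E$ is equivalent to zero by Theorem~\ref{traces}, so $\tau(z_E)=0$. Hence $z_E=g_E(z)$ for some $z$. Since $E$ maps to every $R$, we have $z_R=g_R(z)$ for all $R$.
\end{proof}

\subsection{The Chern--Weil pairing}

Let the module coalgebra $C$ act on the module algebra $A$, and let $R$ be an extension of $A$ of type $\bn$ in the category of $\hc$-modules. Put $\kc=\Hom_\hc(C,K(R))$. The map $\varpi:\kc\to\Hom_\hc(C,A)$ is $\Bbbk$-split and has a contractible kernel. Hence $\act$ lifts to an $A_\infty$-morphism $\rho:A\to\kc$ with $\varpi\rho=\act$. To construct it, choose a linear lift; the obstruction to each further component takes values in the cycles of $\ker\varpi$, and the contraction removes it. We call $\rho$ a \emph{connection}.

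Write $\rho=\sum\epsilon_J\otimes\rho_J$, so that $\rho_J(c)$ maps $A^{\otimes|J|+1}$ to $F^{\be_J}R$. The equation of an $A_\infty$-morphism is then \eqref{mc}. So $\theta_J\mapsto\rho_J$ defines an equivariant homomorphism of differential algebras
\[
\rho:W\longrightarrow\Hom(\operatorname{Bar}A,|R|),
\]
which kills the words whose weight is not $\le\bn$. For $r=1$ this is the Chern--Weil homomorphism of \cite{Crainic,NS}, which sends $i$ to a linear lift of the action and $w$ to its curvature.

An $A_\infty$-morphism induces a map of cyclic bicomplexes, by formulas with no denominators, compare \cite{Q1,GJ}. On the $b'$-columns one cuts a word into consecutive blocks in all ways and applies $\rho$ to each block. On the $b$-columns one does the same to the cyclic word, and writes first the block containing the initial letter. Thus for $\omega\in H^{m+1}(\W_\bn(C,\mc))$ and $\tau\in HC^e_T(R)$ we may put
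\begin{equation}\label{chi}
\chi(\omega,\tau)=\rho^*\ev\,(1\otimes\gamma^*)(\omega\cup\tau)\in HC^{m+e}(A).
\end{equation}

Suppose that $\tau$ is a trace. The product with $\tau$ is then induced by the cochains $\tau(m\otimes r_0\cdots r_q)$, so \eqref{chi} comes from a map of bicomplexes. On the $b'$-columns this map is $\omega\mapsto\tau\circ\rho(\omega)$. It commutes with $N$. Hence for a cocycle $\omega$ of $W_{\bn,\natural}$ we have
\[
\chi(N\omega,\tau)=[\tau\circ\rho(\omega)\circ N],
\]
which is the formula defining the pairing in \cite[\S3.3]{NS}.

\begin{prop}\label{compare}
The class $\chi(\omega,\tau)$ does not depend on the connection, and
\[
\chi(\Th_\bn x,\tau)=x\,\sharp\,\cs_\bn(\tau)\qquad\text{for all }x\in HC^*_\hc(C,\mc).
\]
\end{prop}

\begin{proof}
The map $\varpi:\kc\to\Hom_\hc(C,A)$ is a $\Bbbk$-linear homotopy equivalence, so it is bijective on cyclic cohomology. The equality $\rho^*\varpi^*=\act^*$ therefore determines $\rho^*$. By \eqref{cs} and the naturality of $\ev$,
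\begin{align*}
\chi(x\cup U_\bn,\tau)&=\rho^*\ev\bigl(x\cup\gamma^*(U_\bn\cup\tau)\bigr)
=\rho^*\ev(x\cup\varpi^*\cs_\bn\tau)\\
&=\rho^*\varpi^*\ev(x\cup\cs_\bn\tau)=x\,\sharp\,\cs_\bn(\tau).\qedhere
\end{align*}
\end{proof}

We have now established the characteristic-free form of \cite[Theorem~14]{NS}.

\begin{theorem}\label{main}
Let $\Bbbk$ be any commutative ring, and let $q=2n+e$ with $e\in\{0,1\}$. Every $y\in HC^q_\hc(A,\mc)$ is the Chern--Simons class of a trace $(e=0)$ or a cyclic $1$-cocycle $(e=1)$ on a polarized extension of order $n$. This cocycle $\tau$ is unique up to equivalence. The formula $x\,\sharp'y=\chi(\Th_{\one^n}x,\tau)$ gives a well-defined pairing
\[
HC^p_\hc(C,\mc)\otimes HC^q_\hc(A,\mc)\xrightarrow{\ \sharp'\ }HC^{p+q}(A).
\]
It is equal to the cup product \eqref{cup}. The same $\tau$, taken with order $n+1$, represents $Sy$, and
\[
S(x\,\sharp'y)=Sx\,\sharp'y=x\,\sharp'Sy .
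\]
\end{theorem}

\begin{proof}
The statements about $\tau$ are Theorem~\ref{traces}. Proposition~\ref{compare} gives $x\,\sharp'y=x\,\sharp\,y$, and the product $\cup$ is bilinear over $\Z[S]$.
\end{proof}

\begin{rem}\rm
As in \cite{NS}, the extensions in Theorem~\ref{main} split equivariantly. The characteristic map itself needs less. Suppose that $\Bbbk$ is a field, $C$ is projective over $\hc$, and the $\hc$-stable filtration of $R$ splits only over $\Bbbk$. Then $\kc\to\Hom_\hc(C,A)$ is still a surjective quasi-isomorphism, so \eqref{chi} is defined and independent of $\rho$. For $C=\hc$ this gives Crainic's characteristic maps of even higher traces in every characteristic.
\end{rem}

\section{Relation with the classical higher traces}\label{classical}

\subsection{The factor $\bn!$}

\begin{theorem}\label{isogeny}
For every type $\bn$ there is a natural map $\nu:HC_T^{e+2|\bn|}(A)\to\tc^e_\bn(A)$ such that both $\cs_\bn\circ\,\nu$ and $\nu\circ\cs_\bn$ are multiplication by $\bn!$. In particular $\cs_\bn$ is an isomorphism whenever $\bn!$ is invertible in $\Bbbk$.
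\end{theorem}

\begin{proof}
Put $n=|\bn|$ and divide $\{1,\dots,n\}$ into blocks $G_1,\dots,G_r$ of sizes $n_1,\dots,n_r$. Let $R$ be a polarized extension of order $n$. Adding up the weights within each block turns it into an extension $\mu R$ of type $\bn$, and $C_T(R)\subseteq C_T(\mu R)$. This defines $\mu:\tc^e_{\one^n}(A)\to\tc^e_\bn(A)$.

Consider the homomorphism $\Lambda_n\to\Lambda_r$ sending $\epsilon_i$ to $\epsilon_j$ for $i\in G_j$. It maps $K(R)$ to $K(\mu R)$ and $Z_{\one^n}$ to $Z_\bn$, compatibly with $\varpi$ and $\gamma$. By \eqref{rigid} it pulls $U_\bn$ back to $\bn!\,U_{\one^n}$. Thus $\cs_\bn\circ\,\mu=\bn!\cs_{\one^n}$, and $\nu=\mu\circ\cs_{\one^n}^{-1}$ satisfies the first identity.

For the second, let $R$ have type $\bn$ and let $\tau\in HC^e_T(R)$. It suffices to find a cocycle $\hat\tau$ on a polarized extension with
\begin{equation}\label{goal}
\mu[\hat\tau]=\bn!\,[\tau],\qquad\cs_{\one^n}\hat\tau=\cs_\bn\tau .
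\end{equation}

Let $O=\Z[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$, graded by $\deg x_i=\be_j$ for $i\in G_j$. Put $s_j=\sum_{i\in G_j}x_i$ and $s^\bm=\prod s_j^{m_j}$. Let $\int:O\to\Z$ be the coefficient of $x_1\cdots x_n$, so that $\int s^\bn=\bn!$. For an object $V$ and a morphism $f$ of $\vc_\bn$ put
\[
\hat V=\bigoplus_\bm O_\bm\otimes V_\bm,\qquad\hat f=\sum_{\ba\le\bb}s^{\bb-\ba}\otimes f_{\bb\ba},
\]
and give the summand belonging to the monomial $\prod_{i\in J}x_i$ the weight $\be_J$. This is a functor $\vc_\bn\to\vc_{\one^n}$. Multiplication in $O$ makes it lax monoidal, because $O_\bm=0$ unless $\bm\le\bn$. Hence $\hat R$ is a polarized extension of $A$.

For $v\in V_\bm$ and $u\in O_\bm$ define
\[
\iota(v)=s^\bm\otimes v,\qquad\lambda(u\otimes v)=\Bigl(\int s^{\bn-\bm}u\Bigr)v .
\]
The formula for $\hat f$ shows that $\iota:|V|\to|\hat V|$ and $\lambda:|\hat V|\to|V|$ are natural in $V$. Clearly $\lambda\iota=\bn!$. The transformation $\iota$ is monoidal, so $\iota:R\to\mu\hat R$ is a morphism of extensions. Since $O$ is commutative, the composites
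\[
|\hat R^{\otimes q+1}|\longrightarrow\bigl|\widehat{R^{\otimes q+1}}\bigr|\xrightarrow{\ \lambda\ }|R^{\otimes q+1}|,
\]
also denoted by $\lambda$, define a cocyclic map $\lambda^*:C_T(R)\to C_T(\hat R)$. Put $\hat\tau=\lambda^*\tau$. Then $\iota^*\hat\tau=\bn!\,\tau$, which is the first equality of \eqref{goal}.

Let $\eta_j=\sum_{i\in G_j}\epsilon_ix_i\in\Lambda_n\otimes O$. These elements anticommute, have square zero, and satisfy $d\eta_j=s_j$. Hence
\[
\kappa:K(R)\to K(\hat R),\qquad\epsilon_J\otimes v\mapsto\eta_J\,s^{\bm-\be_J}\otimes v\quad(v\in R_\bm),
\]
is a homomorphism of chain algebras over $A$. For $z\in Z_{\bn,q}$ of weight $\bl$, let $z(\eta)\in\Lambda_n^{\otimes q+1}\otimes O_\bl$ be the result of substituting $\eta_j$ for $\epsilon_j$ and multiplying the factors from $O$. Put
\[
\phi(z)=\int s^{\bn-\bl}\,z(\eta).
\]
Each $\epsilon_i$ occurs together with $x_i$, hence at most once. So $\phi$ maps $Z_\bn$ to $Z_{\one^n}$. It commutes with the cyclic structure, and with $d$ because $d\eta_j=s_j$. On $Z_{\mathbf 0}$ it is multiplication by $\bn!$, so $\phi^*U_{\one^n}=U_\bn$ by \eqref{rigid}.

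We also have
\[
(1\otimes\lambda)\circ\gamma_{\hat R}\circ\kappa^{\otimes q+1}=(\phi\otimes1)\circ\gamma_R .
\]
Indeed, take a tensor whose exterior part $z$ has weight $\bl$ and whose remaining part $v$ has weight $\bm$. If $\bm\le\bn$, both sides give $\int s^{\bn-\bm}s^{\bm-\bl}z(\eta)\otimes v$. Otherwise both vanish. It follows that $\kappa^*\gamma_{\hat R}^*(U_{\one^n}\cup\hat\tau)=\gamma_R^*(U_\bn\cup\tau)$, which is the second equality of \eqref{goal}.
\end{proof}

Suppose that $n!$ is invertible. Then $\Th_{(m)}/m!$ and $\cs_{(m)}/m!$, $m\le n$, are isomorphisms which turn a change of order into $S$. By Proposition~\ref{compare}, Theorem~\ref{main} then holds with classical extensions and these normalizations. Over a field of characteristic $\ell$ this covers all $p$ and all $q<2\ell$.

\subsection{Optimality}

In this subsection $\hc=\mc=\Bbbk$. A trace $\tau$ on $A$ is also a higher trace of any order, on the extension $R=A$.

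\begin{theorem}\label{sharp}
Let $n\ge1$.

{\rm(i)} Let $A=\Bbbk[x]$. If some map $\Phi:\tc^0_{(n)}(A)\to HC^{2n}(A)$ satisfies $\Phi[\tau]=S^n\tau$ for all traces $\tau$ on $A$, then $n!$ is invertible in $\Bbbk$.

{\rm(ii)} Let $\Bbbk=\Z$, $h=(2n)!$ and $A=\Z[x]/(x^2-hx)$. An additive map $\Phi:\tc^0_{(n)}(A)\to HC^{2n}(A)$ with $\Phi[\tau]=c\,S^n\tau$ for all traces $\tau$ on $A$ exists if and only if $n!$ divides the integer $c$.
\end{theorem}

\begin{proof}
(i) Let $1\le m\le n$, and let $\tau_m$ be the coefficient of $x^m$. On the extension $\Bbbk[x,y]/(y^{n+1})$ take the trace given by the coefficient of $x^0y^m$. Its pullbacks along the sections $x\mapsto x$ and $x\mapsto x+y$ are $0$ and $\tau_m$. Hence $[\tau_m]=[0]$, and so $S^n\tau_m=0$.

The Hochschild cohomology of $A$ vanishes above degree $1$. Connes' exact sequence therefore shows that $S\tau_m=0$, and that $\tau_m$ lies in the image of $B$. This means that $\tau_m(f)=\psi(f')$ for some linear functional $\psi$. Then $1=\tau_m(x^m)=m\,\psi(x^{m-1})$, so $m$ is invertible.

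(ii) If $n!$ divides $c$, take a multiple of $\cs_{(n)}$. Conversely, let $\Phi$ be given. The element $u=x/h$ is an idempotent of $A\otimes\Q$. For any extension $R$ its idempotent lifts $\hat u\in R\otimes\Q$ are conjugate, so $[\tau]\mapsto\tau(\hat u)$ is a well-defined homomorphism $\tc^0_{(n)}(A)\to\Q$. We claim that
\begin{equation}\label{index}
\langle\Phi[\tau],\operatorname{ch}u\rangle=c\,\tau(\hat u)\qquad\text{for all }[\tau].
\end{equation}
This is true for traces on $A$. The map $S^n:HC^0(A)\to HC^{2n}(A)$ has finite cokernel, because $A$ is free of finite rank and $A\otimes\Q=\Q\times\Q$. By Theorem~\ref{isogeny}, every element of $\tc^0_{(n)}(A)$ therefore has a non-zero multiple coming from a trace on $A$. This proves \eqref{index}.

We use the standard formulas for the Chern character in the normalized $(b,B)$-complex and for the lift of an idempotent, see \cite{CQ}:
\begin{align*}
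\operatorname{ch}u&=u+\sum_{j\ge1}(-1)^j\frac{(2j)!}{j!}\,(u-\tfrac12)\otimes u^{\otimes2j},\\
\hat u&=u+\sum_{j\ge1}\binom{2j}{j}(u-\tfrac12)(u-u^2)^j .
\end{align*}
By the first formula and the choice of $h$, an integral cocycle of degree $2n$ takes on $\operatorname{ch}u$ a value in $\frac{(2n)!}{n!}h^{-2n-1}\Z$. Now put $f=x^2-hx$ and $R=\Z[x]/(f^{n+1})$. Let $\tau$ be the coefficient of $xf^n$ in the basis $f^j,xf^j$, $0\le j\le n$. Since $u-u^2=-f/h^2$ in $R\otimes\Q$, the second formula gives $\tau(\hat u)=\pm\binom{2n}{n}h^{-2n-1}$. By \eqref{index}, the number $c\binom{2n}{n}$ is divisible by $(2n)!/n!=n!\binom{2n}{n}$.
\end{proof}

So when $n!$ is not invertible, no pairing on the classes of classical higher traces of order $n$ can extend the characteristic map and satisfy the $S$-relation of \cite{NS}. This fails already for $C=\Bbbk$. The other two changes we made, the bicomplex in place of the commutator quotient and $1$-cocycles in place of odd traces, are needed too.

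\begin{prop}\label{failures}
Let $\Bbbk$ be a field of characteristic $\ell>0$.

{\rm(i)} Let $C$ be the coalgebra dual to $M_2(\Bbbk)$. For every type $\bn$ we have $\dim H^\ell(W_{\bn,\natural})\ge3$, whereas $\dim HC^j(C)\le1$ for all $j$.

{\rm(ii)} Let $A=\Bbbk[x]$. Then $HC^{2n+1}(A)\ne0$ for all $n$, but every extension of $A$ has a linear section for which the cocycles of all odd higher traces of {\rm\cite{Q1,NS}} vanish.
\end{prop}

\begin{proof}
(i) The bound on $HC^j(C)$ is Morita invariance. Let $Y\subseteq W_{\bn,\natural}$ be the kernel of $N$. It vanishes in degrees below $\ell$. For $c$ in a basis of $C$, the four words $i(c)^\ell$ are linearly independent elements of $Y$. They are cocycles, because the $\ell$ terms of $\partial(i(c)^\ell)$ agree modulo graded commutators. Thus $\dim H^\ell(Y)\ge4$.

Augment the bicomplex by $W_{\bn,\natural}/Y$. Its rows are exact in degrees below $\ell$, and all rows are exact at the first term. Hence $H^{\ell-1}(W_{\bn,\natural}/Y)=H^{\ell-1}(\W_\bn)$, which has dimension at most $1$ by Theorem~\ref{weil}. The exact sequence
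\[
H^{\ell-1}(W_{\bn,\natural}/Y)\to H^\ell(Y)\to H^\ell(W_{\bn,\natural})
\]
gives the result.

(ii) The coefficient of $x^{\ell-1}$ in $fg'$ is a cyclic $1$-cocycle in $(f,g)$. It is not a coboundary, since $A$ is commutative. As in the proof of Theorem~\ref{sharp}, $S$ is injective in positive degrees, so $HC^{2n+1}(A)\ne0$. On the other hand, every extension of $A$ has a multiplicative section. Its curvature is zero, and each term of the cocycle of an odd higher trace contains a curvature.
\end{proof}

\section{Another construction and comparison theorem}

Theorem~\ref{traces} holds for any trace functor, so it also applies to coalgebras. Call an extension of $C$ in the opposite of the category of $\hc$-modules a \emph{coextension}. It is a filtered module coalgebra $D\supseteq C$. Every class in $HC^{2m}_\hc(C,\mc)$ is the Chern--Simons class of a \emph{cotrace}, that is, a cyclic $0$-cocycle $\zeta\in\mc\otimes_\hc D$, on a polarized coextension of order $m$.

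The functor $\Hom_\hc(-,-)$ is biadditive and lax monoidal. So if $D$ has type $\bm$ and $R$ has type $\bn$, the convolution algebra
\[
\Hom_\hc(D,R)=\bigoplus_{\ba,\bb}\Hom_\hc(D_\ba,R_\bb)
\]
is an extension of $\Hom_\hc(C,A)$ of type $(\bm,\bn)$. A cotrace $\zeta$ and a twisted trace $\tau$ give an ordinary trace on it,
\[
\tau_\zeta(f)=\tau\bigl((1\otimes f)(\zeta)\bigr).
\]
The same formula is applied to differential forms in \cite{KR}.

\begin{theorem}
Over any ring we have
\[
\cs_{(\bm,\bn)}(\tau_\zeta)=\ev(\cs_\bm\zeta\cup\cs_\bn\tau).
\]
In particular, if $x\in HC^{2m}_\hc(C,\mc)$ and $y\in HC^{2n}_\hc(A,\mc)$ are represented by a polarized cotrace $\zeta$ and a polarized trace $\tau$, then
\[
x\,\sharp'y=\act^*\cs_{\one^{m+n}}(\tau_\zeta).
\]
\end{theorem}

\begin{proof}
By biadditivity, $K(\Hom_\hc(D,R))=\Hom_\hc(K(D),K(R))$ as chain algebras. Under this identification and the identification $Z_{(\bm,\bn)}=Z_\bm\otimes Z_\bn$, the maps $\varpi^*$ and $\gamma^*$ commute with $\ev$. Moreover $\tau_\zeta=\ev(\zeta\cup\tau)$. Hence
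\begin{align*}
\gamma^*(U_\bm\cup U_\bn\cup\tau_\zeta)
&=\ev\bigl(\gamma^*(U_\bm\cup\zeta)\cup\gamma^*(U_\bn\cup\tau)\bigr)\\
&=\ev(\varpi^*\cs_\bm\zeta\cup\varpi^*\cs_\bn\tau)
=\varpi^*\ev(\cs_\bm\zeta\cup\cs_\bn\tau).
\end{align*}
This is the first formula. The second follows from it and Theorem~\ref{main}.
\end{proof}

\end{document}
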